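\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\D}{\Delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\dv}{div}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[Propagation and explosion for SPME]{Large time propagation and explosion for stochastic porous media equations}
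\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{stochastic porous medium equation, speed of propagation, free boundary, fractional Brownian motion, blow-up, shape theorem.}
\subjclass[2020]{60H15, 35K65; 60G22, 35B44, 35B27}

\begin{document}

\begin{abstract}
We determine how the support spreads for porous media equations on $\R^d$ with linear multiplicative noise that is periodic with mean zero in space and fractional Brownian in time. For Hurst parameter $H>\frac12$ the support is asymptotically a ball of deterministic radius $ct^{H/(2H-1)}$. For $H=\frac12$ it is asymptotically a ball whose radius grows exponentially, at an explicit rate. For $H<\frac12$ finite speed of propagation breaks down: almost surely, the support becomes unbounded in finite time and the solution blows up completely.
\end{abstract}

\maketitle

\section{Introduction}

We study the growth of the support for stochastic porous media equations (SPME) with linear multiplicative noise on the whole space,
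\begin{equation}\label{SPME}
 dX_t=\D X_t^m\,dt+\sum_{k=1}^N f_kX_t\circ dz^{(k)}_t\quad\text{on }(0,\infty)\times\R^d .
\end{equation}
Here $d\ge1$, $m>1$, and the $z^{(k)}$ are independent fractional Brownian motions with Hurst parameter $H\in(0,1)$. The initial condition $X_0\not\equiv0$ is always non-negative, continuous and compactly supported. We assume:
\begin{itemize}
\item[(F1)] The $f_k$ are smooth, $\Z^d$-periodic, of mean zero, and not all zero.
\item[(F2)] The $f_k$ have no common zero.
\end{itemize}
An example is $f_1=\sigma\cos 2\pi x_1$, $f_2=\sigma\sin2\pi x_1$ with any $\sigma\ne0$. Condition (F2) is not needed for large initial data (cf.\ Remark \ref{rmk:F2}).

Without noise the support grows like $t^{1/(d(m-1)+2)}$, see \cite{V07}. Spatially constant noise can be removed by a random change of variables \cite{L07,G13}, and it never causes an explosion. For space-dependent noise on bounded domains, Barbu and R\"ockner \cite{BR12} showed that holes in the support persist for a positive time. Gess \cite{G13} proved finite speed of propagation for every continuous signal, with bounds that are optimal for small times and small distances. Fischer and Gr\"un \cite{FG15} developed an energy method that also yields waiting times. It has recently been extended to conservative noise \cite{GSU26,SU26}. Noise which acts on the vacuum can instead produce full support at once \cite{LW26}. These results concern bounded domains and bounded time intervals. To our knowledge, the true speed of propagation over large distances has not been known for space-dependent linear multiplicative noise.

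We answer this question under (F1) and (F2) for all $d$, $m$ and $H$. Let
\[
 r_t:=\sup\{r\ge0:\ X_t>0\text{ on }B_r\},\qquad R_t:=\sup\{|x|:\ X_t(x)>0\}
\]
be the inner and outer radius of the positivity set. Put $n:=m-1$ and
\begin{equation}\label{kappa}
 \kappa:=\tfrac12\Gamma(2H+1)\,n^{2-2H}\sum_{k=1}^N\big\|(-\D)^{\frac12-H}f_k\big\|^2_{L^2(\T^d)},\qquad \gamma:=\frac{\kappa}{nd+2}.
\end{equation}
We prove that the following holds almost surely, simultaneously for all $X_0$.
\begin{itemize}
\item If $H<\frac12$, there is a time $T^*\in(0,\infty)$ such that $R_t\ge c\,(T^*-t)^{-H/(1-2H)}$ as $t\uparrow T^*$, and $X_t\equiv+\infty$ for $t>T^*$ (Theorem \ref{thm:rough}).
\item If $H=\frac12$, then $r_t\sim R_t\sim\Xi\,e^{\gamma t}$ with a random $\Xi\in(0,\infty)$, and the rescaled solution converges uniformly to a Barenblatt profile (Theorem \ref{thm:BM}).
\item If $H>\frac12$, then $r_t\sim R_t\sim c(d,m,H)\,\kappa^{1/(4H-2)}\,t^{H/(2H-1)}$, and the rescaled solution converges uniformly to a deterministic profile (Theorem \ref{thm:smooth}).
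\end{itemize}
In particular, arbitrarily weak noise makes the propagation faster than linear. The remark on unbounded domains at the end of Section 3 of \cite{G13} (arXiv version) asserts that the Cauchy problem with compactly supported data is solvable for all times. Theorem \ref{thm:rough} shows that this fails for $H<\frac12$, although the noise is linear and has smooth, bounded coefficients. The theorems of \cite{G13} are not affected, since their constants contain the supremum of the solution.

The mechanism is best seen for the pressure $v:=\frac mnX^{n}$. Where $v\approx D$ is large, diffusion crosses one period in time $1/D$. Meanwhile the noise creates relative oscillations of size $D^{-H}$, and levelling them raises $\log v$ by an amount of order $D^{-2H}$. Large solutions therefore follow the effective equation
\begin{equation}\label{eff}
 \partial_tV=nV\D V+|\nabla V|^2+\kappa V^{2-2H}.
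\end{equation}
This is the pressure form of a porous medium equation with a source of exponent $1+n(1-2H)$. For $H<\frac12$ it lies in the regime of global blow-up \cite[Chapter IV]{SGKM95}, and for $H>\frac12$ in the regime of strong reaction \cite{dPV90}.

In Section \ref{sec:barriers} we turn strict sub- and supersolutions of \eqref{eff} into exact ones of \eqref{SPME}, up to and including the free boundary. Section \ref{sec:small} shows that every solution becomes large enough for these barriers to apply. No Markov property is available for this step. The three theorems are proved in Section \ref{sec:main}.

The barriers are perturbed test functions in the sense of Evans \cite{E89}. Correctors for potentials that are periodic in space and random in time are known from uniformly parabolic homogenization \cite{CKP01,PP03}. In Section \ref{sec:small} we use the idea of \cite{G13} to freeze the noise on small balls and read it as a change of time. That diffusion can convert fluctuations into growth is well known for linear population models, cf.\ \cite{ERSS13,K22}.

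We write $f=(f_1,\dots,f_N)$, $z=(z^{(1)},\dots,z^{(N)})$ and $g:=nf$. After rotating $z$ and discarding components, we may assume that the $f_k$ are linearly independent. A \emph{cell} is an integer translate of $[0,1]^d$, and $B_r:=B_r(0)$. Constants $c,C$ are deterministic, while $K$ denotes almost surely finite random constants. We take $z$ to be two-sided and use the standard fact that, almost surely, for each $\delta>0$,
\begin{equation}\label{modulus}
 |z_t-z_{t-r}|\le K(1+|t|)^\delta\, r^H(r+r^{-1})^\delta,\qquad t\in\R,\ r>0.
\end{equation}

We first collect what is needed about the deterministic equation \eqref{eff}. Let
\begin{equation}\label{ansatz}
 V(t,x)=D(t)\,F\Big(t,\frac{x-x_0}{D(t)^H}\Big),\qquad \dot D=\lambda(t) D^{2-2H},
\end{equation}
where the profile $F(t,y)$ may depend on $t$ only if $H=\frac12$. The left side minus the right side of \eqref{eff} then equals $D^{2-2H}\cN_\lambda[F]$, with
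\[
 \cN_\lambda[F]:=\partial_tF+\lambda(F-Hy\cdot\nabla F)-nF\D F-|\nabla F|^2-\kappa F^{2-2H}.
\]

\begin{lemma}[Quadratic profiles]\label{lem:quad}
Let $F=1-\beta|y|^2$.
\begin{enumerate}
\item For small $\beta>0$ and all $\lambda\in[0,\beta]$, $\cN_\lambda[F]\le-c<0$ on $\{F\ge0\}$.
\item For $\beta=1$ and large $\lambda$, $\cN_\lambda[F]\ge c>0$ on $\{F\ge0\}$.
\item For large $\beta$, $\cN_0[F]\ge c>0$ and $F\ge\frac12$ on some ball $\bar B_\rho$.
\item If $H=\frac12$, then $\cN_\lambda[\xi-\frac\gamma2|y|^2]=(\lambda-2\gamma)\xi$ for every $\xi>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
With $s=\beta|y|^2$,
\[
 \cN_\lambda[F]=(1-s)(\lambda+2nd\beta)+s(2H\lambda-4\beta)-\kappa(1-s)^{2-2H}.
\]
This gives (ii) and (iii). In case (i) it is at most $\beta[(1+2nd)(1-s)-2s]-\kappa(1-s)^{2-2H}$, and the bracket is negative near $s=1$. The same computation gives (iv).
\end{proof}

\begin{lemma}[Self-similar profile]\label{lem:profile}
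Let $H>\frac12$. There are $r_*=c(d,m,H)\kappa^{1/(4H-2)}$ and a continuous radial function $F_*\ge0$ with $\{F_*>0\}=B_{r_*}$, such that $F_*$ is smooth and $\cN_1[F_*]=0$ in $B_{r_*}$. Moreover $F_*'<0$ on $(0,r_*)$, and $F_*'\to-Hr_*$, $F_*\D F_*\to0$ as $|y|\uparrow r_*$.
\end{lemma}
The proof is given in Appendix \ref{app:profile}.

\section{The Cauchy problem}

As in \cite{G14,G13}, $X$ is called a (sub-, super-) solution to \eqref{SPME} if $Y=e^{-f\cdot z}X$ is a very weak (sub-, super-) solution to
\begin{equation}\label{trans}
 \partial_tY=e^{-f\cdot z_t}\D\big(e^{f\cdot z_t}Y\big)^m .
\end{equation}
Replacing $z_t$ by $z_t-z_s$ leads to the same notion. On bounded domains these solutions are the limits obtained by smoothing $z$, and for $H=\frac12$ they are the Stratonovich solutions \cite{G14}. We rely on the following known facts.

\begin{proposition}\label{prop:known}
Let $z$ be continuous and let $B$ be a ball.
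\begin{enumerate}
\item \cite{G14} For $0\le X_0\in C_c(B)$, the homogeneous Dirichlet problem has a unique solution $X$ that is bounded on bounded time intervals. It is non-negative and continuous on $[0,\infty)\times B$, and $X^m\in L^2([0,T];H^1_0(B))$ for all $T$.
\item \cite{G13} A bounded subsolution lies below a bounded supersolution if their initial and boundary values are ordered in this way.
\item \cite{G13} For all $M,T$ there is an $h>0$ such that, if $X_s=0$ on $B_1(x)\subset B$ for some $s\le T$, then $X_t(x)=0$ for $t\in[s,s+h]$, as long as $X\le M$.
\item \cite{DB83} If $X\le M$ and $|z_t-z_s|\le1$ for $t\in[s-1,s]$, and $B_2(x)\subset B$, then $X_s$ has a modulus of continuity on $B_1(x)$ that depends only on $d,m,f,M$.
\end{enumerate}
\end{proposition}
Statement (iv) is the interior estimate of \cite{DB83}, applied to \eqref{trans} as in \cite{G14}. Indeed, with the signal $z_t-z_s$, the function $u=Y^m$ solves $\partial_tu^{1/m}=\dv(A\nabla u)+b$, where $c\le A\le C$ and $|b|\le C(|\nabla u|+u)$.

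Let $X^R$ be the solution from (i) on $B_R$. By (ii) it increases with $R$, and we define
\[
 X:=\lim_{R\to\infty}X^R\in[0,\infty].
\]
This is the minimal solution: by (ii), it lies below every non-negative continuous solution of the Cauchy problem. Let $T^*$ be the supremum of all $T$ such that $X$ is bounded and compactly supported on $[0,T]\times\R^d$. For $T<T^*$, uniqueness gives $X=X^R$ on $[0,T]$ for all large $R$. All lower bounds below are assumed and proved for $X^R$ with $R$ large, and we suppress the index $R$.

Where it is positive, the pressure satisfies, in the weak sense,
\begin{equation}\label{log}
 d\log v=\big(n\D v+v|\nabla\log v|^2\big)dt+g\cdot dz_t .
\end{equation}
This follows from \eqref{trans} by the chain rule, since $Y$ is locally bounded below and in $L^2H^1$ there.

Our barriers have pressure $V_+e^\Psi$. Here $V$ and $\Psi-g\cdot z$ are Lipschitz in time and $C^2$ in space on $\{V\ge0\}$, and $\nabla V\ne0$ on $\{V=0\}$. Inserting $Ve^\Psi$ into \eqref{log} and multiplying by $V$ leaves the residual
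\begin{equation}\label{res}\begin{split}
 \cR:={}&\partial_tV+V\tfrac{d}{dt}(\Psi-g\cdot z)\\
 &-e^\Psi\big[nV\D V+|\nabla V|^2+2mV\nabla V\cdot\nabla\Psi+V^2(n\D\Psi+m|\nabla\Psi|^2)\big].
\end{split}\end{equation}
The density $X$ and the flux $\nabla X^m=X\nabla v$ of such a barrier vanish on its free boundary, so integration by parts produces no terms there. Hence the barrier is a supersolution if $\cR\ge0$ on $\{V>0\}$, and a subsolution if $\cR\le0$ there.

\section{Barriers for large solutions}\label{sec:barriers}

\subsection{Correctors}
We consider random fields $G(t,x,a)$ on $\R\times\T^d\times[1,\infty)$ that are continuous in $t$ and smooth in $(x,a)$. The parameter $a$ stands for the local value of the pressure. We say that $G$ \emph{has order} $s$ if, almost surely, for all $i,j\ge0$ and $\delta>0$,
\[
 |\nabla_x^i(a\partial_a)^jG(t,x,a)|\le K(1+|t|)^\delta a^{s+\delta}.
\]
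Orders add under multiplication. If $G$ has order $s$ and mean zero in $x$, then
\[
 \cG G(t,\cdot,a):=\int_0^\infty e^{nar\D}G(t-r,\cdot,a)\,dr
\]
solves $(\partial_t-na\D_x)\cG G=G$ and has order $s-1$. The reason is that, on smooth functions of mean zero, $(a\partial_a)^je^{nar\D}$ decays like $e^{-car}$.

The first corrector is
\begin{equation}\label{chi}
 \chi(t,\cdot,a):=-\int_0^\infty na\D e^{nar\D}g\cdot(z_t-z_{t-r})\,dr .
\end{equation}
It has mean zero, and it has order $-H$ by \eqref{modulus}. Since $\chi-g\cdot z=\cG(na\D g\cdot z)$,
\begin{equation}\label{chieq}
 \partial_t(\chi-g\cdot z)=na\D_x\chi .
\end{equation}
Set
\[
 q:=a\big(n\chi\D_x\chi+m|\nabla_x\chi|^2\big),\qquad \bar q:=\int_{\T^d}q\,dx=a\int_{\T^d}|\nabla_x\chi|^2dx .
\]
If $r,r'$ are independent exponential variables of rate $b$, then $|r-r'|$ has the same law as $r$. Hence
\[
 \E\Big(\int_0^\infty be^{-br}z^{(1)}_r\,dr\Big)^2=\tfrac12\E\big(r^{2H}+r'^{2H}-|r-r'|^{2H}\big)=\tfrac12\Gamma(2H+1)b^{-2H}.
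\]
Expanding $g$ in a Fourier series gives $\E\bar q(t,a)=\kappa a^{1-2H}$, with $\kappa$ as in \eqref{kappa}.

The remaining correctors are
\begin{gather*}
 \zeta_0:=\cG(q-\bar q),\qquad \zeta_1:=-\cG(n\D_x\chi),\qquad \zeta_2:=\cG(2m\nabla_x\chi+2na\nabla_x\partial_a\chi),\\
 \vartheta(t,a):=\int_0^\infty \exp(-a^{1-H/2}r)\big(\bar q(t-r,a)-\kappa a^{1-2H}\big)dr .
\end{gather*}
The field $\zeta_0$ has order $-2H$, the fields $\zeta_1,\zeta_2$ have order $-1-H$, and $\vartheta$ has order $-\frac32H$. Moreover,
\begin{equation}\label{thetaeq}
 \partial_t\vartheta=\bar q-\kappa a^{1-2H}-a^{1-H/2}\vartheta .
\end{equation}
Since $\vartheta$ averages over many correlation times of $\bar q$, it is smaller than its order indicates. The following bound is proved in Appendix \ref{app:fbm}.

\begin{lemma}\label{lem:LLN}
Let $\nu_0:=H(1-H)/8$. Almost surely, for each $\delta>0$,
\[
 |\vartheta(t,a)|\le K(1+|t|)^\delta a^{-\frac32H-\nu_0},\qquad t\in\R,\ a\ge1 .
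\]
\end{lemma}

\subsection{Construction of the barriers}
The correctors degenerate as the pressure tends to zero, so they cannot be evaluated at $a=V$ near the free boundary. We evaluate them at $a=V+D^{1-H}$ instead. The error made by this shift is removed by $\zeta_1$.

\begin{proposition}[Barriers]\label{prop:barrier}
Let $\nu:=(1-H)\nu_0/2$. Almost surely, for all $\Lambda\ge1$ and $\theta\in(0,1]$ there is a $D_*\ge1$ with the following property. Let $V$ be given by \eqref{ansatz} on a time interval $I\subset[0,\infty)$, with $F$ defined on $I\times\cK$ for a closed ball $\cK\subset\bar B_\Lambda$. Suppose that $\lambda$, $\partial_tF$, $\partial_t\nabla F$ and $\nabla^jF$, $0\le j\le3$, are continuous and bounded by $\Lambda$, and that
\begin{equation}\label{large}
 D(t)\ge\max\{D_*,(1+t)^\theta\},\qquad t\in I.
\end{equation}
Then there is a function $\Psi$ on $\{V\ge0\}$ such that
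\[
 |\Psi|\le D^{-\nu},\qquad \big|D^{2H-2}\cR-\cN_\lambda[F]\big|\le D^{-\nu}.
\]
\end{proposition}
\begin{proof}
Put $p:=D^{1-H}$, $a:=V+p$ and $\ve:=p/a$. Since $p\le a\le CD$, we have
\begin{equation}\label{scales}
 a^{-H}\le C\ve,\qquad D^{-H}\le C\ve,\qquad \ve\le1 .
\end{equation}
From \eqref{ansatz} we obtain, for $j=1,2$,
\[
 |\nabla^ja|\le Ca\ve^j,\quad |\nabla^{j+1}V|\le Cp\ve^j,\quad |\partial_ta|\le Ca\cdot a\ve^2,\quad |\dot p|+|\partial_t\nabla V|\le Cp\cdot a\ve^2 .
\]
Thus a space derivative that falls on one of the parameters $a,p,\nabla V$ costs a factor $\ve$, and a time derivative costs a factor $a\ve^2$. We define
\[
 \Psi:=\chi+\zeta+\vartheta,\qquad \zeta:=\zeta_0+p\,\zeta_1+\nabla V\cdot\zeta_2,
\]
with all correctors evaluated at $(t,x,a(t,x))$. Applied to correctors, $\partial_t$, $\nabla_x$ and $\D_x$ denote derivatives with $a,p,\nabla V$ frozen.

By \eqref{large}, $1+t$ is bounded by a fixed power of $a$. We may therefore let $O(\cdot)$ hide a factor $Ka^\delta$, where $\delta>0$ is arbitrary and the random constant $K$ depends on $\delta,\Lambda,\theta$. By \eqref{scales}, $\zeta=O(\ve a^{-H})$ and $\vartheta=O(\ve a^{-H/2})$. Since $\nabla_x\vartheta=0$, we find $\Psi=O(a^{-H})$ and
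\begin{align*}
 e^\Psi&=1+\chi+O(\ve a^{-H/2}),\\
 \nabla\Psi&=\nabla_x\chi+O(\ve a^{-H}),\\
 \D\Psi&=\D_x\chi+2\nabla V\cdot\nabla_x\partial_a\chi+\D_x\zeta+O(\ve^2a^{-H}),\\
 \tfrac d{dt}(\Psi-g\cdot z)&=na\D_x\chi+\partial_t\zeta+\partial_t\vartheta+O(\ve^2a^{1-H}).
\end{align*}
Write $\equiv$ for equality up to $O(p^2a^{-\nu_0})$, and recall $p=a\ve$ and $\nu_0<H/2$. By \eqref{scales}, the term $e^\Psi[\,\cdots]$ in \eqref{res} is
\begin{align*}
 \equiv{}& nV\D V+|\nabla V|^2+2mV\nabla V\cdot\nabla_x\chi+nV^2\D_x\chi\\
 &+V^2\big(n\chi\D_x\chi+m|\nabla_x\chi|^2+2n\nabla V\cdot\nabla_x\partial_a\chi+n\D_x\zeta\big).
\end{align*}
The last bracket is $O(\ve a^{-H})$, so the factor $V^2=Va-Vp$ in front of it may be replaced by $Va$. Therefore
\begin{align*}
 \cR\equiv{}&\partial_tV-nV\D V-|\nabla V|^2\\
 &+V\big[(\partial_t-na\D_x)\zeta+\partial_t\vartheta-q+np\D_x\chi-\nabla V\cdot(2m\nabla_x\chi+2na\nabla_x\partial_a\chi)\big].
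\end{align*}
By the definition of $\zeta$ and \eqref{thetaeq}, the square bracket equals $-\kappa a^{1-2H}-a^{1-H/2}\vartheta$. Lemma \ref{lem:LLN} and $a^{2-2H}\le Cp^2$ give $Va^{1-H/2}\vartheta\equiv0$. Finally, both $Va^{1-2H}$ and $V^{2-2H}$ differ from $a^{2-2H}$ by at most $Cpa^{1-2H}\le Cp^2a^{-H}$. Hence $\cR\equiv p^2\cN_\lambda[F]$. Since $a\ge D^{1-H}$, the claim follows for $\delta$ small and $D_*$ large.
\end{proof}

We call $V_+e^\Psi$ \emph{the barrier of} $(F,\lambda)$, and we extend it by zero if $F\le0$ on $\partial\cK$. All our profiles satisfy $\nabla F\neq0$ on $\{F=0\}$. The barrier is then a supersolution if $\cN_\lambda[F]\ge D^{-\nu}$ on $\{F>0\}$, and a subsolution if $\cN_\lambda[F]\le-D^{-\nu}$ there. If $\lambda\ge c>0$ and $D$ is large, then $\dot D\ge1$. In this case \eqref{large} has to be checked only at the initial time.

\begin{corollary}\label{cor:exist}
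Almost surely, $T^*>0$ for all $X_0$, and $T^*=\infty$ if $H\ge\frac12$.
\end{corollary}
\begin{proof}
Compare with the barrier from Lemma \ref{lem:quad}(ii), with $D(0)$ large. For $H\ge\frac12$ the equation $\dot D=\lambda D^{2-2H}$ has global solutions.
\end{proof}

\section{Growth of small solutions}\label{sec:small}

A small solution diffuses slowly, and the noise may first reduce it further. We show that it nevertheless reaches the range \eqref{large}.

\subsection{Expansion of positivity}

\begin{lemma}\label{lem:pos}
There are $c_0,C>0$, depending only on $d$ and $m$, with the following property. Let $\mu_t:=g\cdot(z_t-z_s)$ satisfy $L|\nabla\mu_t|+L^2|\D\mu_t|\le1$ on $[s,s']\times\R^d$, and set $\tau_y(t):=\int_s^te^{\mu_u(y)}du$. Suppose that $v_s\ge\eta>0$ on $B_r(x)$, where $r\le L$. Then, for $t\in[s,s']$:
\begin{enumerate}
\item $v_t\ge\frac12e^{\mu_t}\big(\eta^{-1}+Cr^{-2}\tau_x(t)\big)^{-1}$ on $B_{r/2}(x)$.
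\item $v_t\ge c_0L^2e^{\mu_t}/\tau_y(t)$ on $B_{2L}(y)$ for every $y\in\R^d$ such that
\[
 \tau_y(t)\ge \frac{r^2}{\eta}\Big(\frac{4L}r\Big)^Ce^{C|x-y|/L}.
\]
\end{enumerate}
In particular, the positivity set is non-decreasing in time.
\end{lemma}
\begin{proof}
We use \eqref{res} with $\Psi=\mu$ and $V=A(t)(\rho(t)^2-|\cdot-x|^2)$, where $\rho\le4L$. On $\{V>0\}$ we have $|\mu_t-\mu_t(x)|\le4$, and the square bracket in \eqref{res} is at least $4A^2\rho^2-CAV$. Hence $\cR\le0$ if
\[
 \dot A=-C_1e^{\mu_t(x)}A^2,\qquad \dot\rho\le2e^{-4}e^{\mu_t(x)}A\rho,
\]
for a suitable $C_1\ge1$. With $A_0:=\eta/r^2$ and $b:=2e^{-4}/C_1$ we may take
\[
 A=(A_0^{-1}+C_1\tau_x)^{-1},\qquad \rho=\min\{4L,\ r(A_0/A)^b\}.
\]
Comparison gives (i). With $c_0:=6/C_1$ and $\Theta:=A_0^{-1}(4L/r)^{1/b}$, it also gives the statement
\[
 \mathcal C(x,\Theta):\qquad e^{-\mu_t}v_t\ge c_0L^2/\tau_x(t)\ \text{ on }B_{2L}(x)\quad\text{whenever }\tau_x(t)\ge\Theta .
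\]
For (ii) it suffices to show that $\mathcal C(x,\Theta)$ implies $\mathcal C(x',C_2\Theta)$ for all $\Theta>0$ and $|x'-x|\le L$, where $C_2:=e+4^{1/b}/c_0$.

Let $\tau_{x'}(t)\ge C_2\Theta$. Since $\tau_x/\tau_{x'}\in[e^{-1},e]$, there is a $t_1\le t$ with $\tau_x(t_1)=\Theta$, and then $\tau_{x'}(t)-\tau_{x'}(t_1)\ge4^{1/b}\Theta/c_0$. At time $t_1$ we have $e^{-\mu}v\ge c_0L^2/\Theta$ on $B_L(x')$. We start the above barrier at time $t_1$, with centre $x'$, $r=L$ and $A_0=c_0/\Theta$. This yields the bound in $\mathcal C(x',C_2\Theta)$.
\end{proof}

By (ii), positivity spreads whenever the signal rises substantially in the direction $g(y)$. We need such rises after random times. Let $(\cF_t)$ be the filtration of the Brownian motion in the Mandelbrot--Van Ness representation of $z$ \cite{MVN68}. The next lemma is proved in Appendix \ref{app:fbm}.

\begin{lemma}\label{lem:rise}
There is a $c_1>0$ such that, for large $T$, every unit vector $e\in\R^N$ and every stopping time $s$ with values in $\Z\cap[0,T]$,
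\[
 \P\big(e\cdot(z_{s+r}-z_s)<r^H\ \text{ for all }r\in[T^{1/4},T^{1/2}]\big)\le T^{-c_1}.
\]
\end{lemma}

We fix $\alpha>0$ with $8\alpha<H$, $\alpha<1-H$ and $4\alpha(d+1)<\min\{c_1,\frac12\}$.

\begin{proposition}\label{prop:cover}
For each $x_0\in\R^d$ there are events $E_T$, $T\in\N$, with $\P(E_T)\to1$ and the following property. If $X_0(x_0)>0$ and $T$ is large enough, depending on $X_0$, then
\[
 v_T\ge e^{-2T}\ \text{ in }B_{T^\alpha}(x_0)\quad\text{on }E_T .
\]
\end{proposition}
\begin{proof}
Cover $B_{T^\alpha}(x_0)$ by $CT^{4\alpha d}$ balls of radius $T^{-3\alpha}$. Join $x_0$ to each centre by a chain $x_0=y_0,\dots,y_k$ with $1\le k\le CT^{4\alpha}$ and $|y_i-y_{i-1}|\le T^{-3\alpha}$. By (F2), $|g|\ge c>0$. Put $e_i:=g(y_i)/|g(y_i)|$. Along each chain define $s_0:=0$ and
\begin{align*}
 t_i&:=\inf\big\{t>s_{i-1}:\ e_i\cdot(z_t-z_{s_{i-1}})=\max\{T^{1/4},t-s_{i-1}\}^H\big\},\\
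 s_i&:=\big\lceil t_i\wedge(s_{i-1}+\sqrt T)\big\rceil .
\end{align*}
The $s_i$ are stopping times, bounded by $T$ for large $T$. Let $E_T$ be the event that $t_i\le s_{i-1}+\sqrt T$ for all $i$ and all chains, and that
\begin{equation}\label{modT}
 |z_t-z_{t'}|\le T^\alpha\max\{1,|t-t'|\}^H,\qquad t,t'\in[0,T].
\end{equation}
By Lemma \ref{lem:rise}, the first requirement fails with probability at most $CT^{4\alpha(d+1)-c_1}$. Together with \eqref{modulus} this gives $\P(E_T)\to1$.

On $E_T$ we show by induction that
\begin{equation}\label{warm}
 v_{s_i}\ge\exp(-T^{2\alpha})\quad\text{on }B_{1/T}(y_i).
\end{equation}
This holds for $i=0$ and large $T$. Assume it for $i-1$ and let $S:=\max\{T^{1/4},t_i-s_{i-1}\}$. By \eqref{modT}, Lemma \ref{lem:pos} applies on $[s_{i-1},s_i]$ with $x=y_{i-1}$, $r=1/T$ and $L=T^{-2\alpha}S^{-H}$. Let $|y-y_i|\le T^{-3\alpha}$. For $t\in[s_i-1,s_i]$,
\[
 \mu_t(y)\ge|g(y_i)|S^H-CT^\alpha-CT^{-2\alpha}S^H\ge cS^H,
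\]
so that $\log\tau_y(s_i)\ge cS^H$. The logarithm of the threshold in Lemma \ref{lem:pos}(ii) is at most $T^{2\alpha}+C\log T+CT^{-\alpha}S^H=o(S^H)$. Hence
\begin{equation}\label{step}
 v_{s_i}\ge c_0L^2e^{\mu_{s_i}}/\tau_y(s_i)\quad\text{on }B_{1/T}(y).
\end{equation}
The function $t\mapsto\mu_t(y_i)$ attains its maximum over $[s_{i-1},t_i]$ at $t_i$. Thus $\tau_{y_i}(s_i)\le T\exp(\mu_{s_i}(y_i)+CT^\alpha)$, and \eqref{step} with $y=y_i$ proves \eqref{warm}.

By \eqref{modT}, all increments of $z$ in $[0,T]$ are $o(T)$. So \eqref{step} with $i=k$ gives $v_{s_k}\ge e^{-T}$ on $B_{1/T}(y)$ whenever $|y-y_k|\le T^{-3\alpha}$. Lemma \ref{lem:pos}(i) on $[s_k,T]$, with $r=L=1/T$, now yields $v_T(y)\ge e^{-2T}$.
\end{proof}

\subsection{Growth of the geometric mean}
Testing \eqref{log} with a function $\phi\in C^2_c$ supported in the positivity set gives
\begin{equation}\label{entropy}
 \Big[\int\phi\log v\Big]_s^t=\Big(\int\phi g\Big)\cdot(z_t-z_s)+\int_s^t\!\!\int\big(4\phi|\nabla\sqrt v|^2+nv\D\phi\big).
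\end{equation}
The noise prevents $v$ from staying flat. For wide test functions the gradient term therefore dominates the last term. The next lemma quantifies this, uniformly in how small $v$ is.

\begin{lemma}\label{lem:poincare}
Let $Q$ be a cell, $I=[s,s+h]$ and $h\le1\le M$. Suppose that $0<v\le M$ on $I\times Q$ and
\begin{equation}\label{active}
 \sup_{t\in I}|z_t-z_s|\le1,\qquad \min_{b\in\R^N}\int_I|z_t-b|^2dt\ge h^4 .
\end{equation}
Then $\int_I\int_Qv\le CM^2h^{-3}\int_I\int_Q|\nabla\sqrt v|^2$.
\end{lemma}
\begin{proof}
Let $u:=\sqrt v$, $\bar u_t:=\int_Qu_t$ and $\cE:=\int_I\int_Q|\nabla u|^2$. The claim is trivial if $\cE\ge1$, so let $\cE<1$. With $\tilde z_t:=z_t-z_s$, equation \eqref{log} reads
\[
 \partial_t\big(e^{-g\cdot\tilde z/2}u\big)=e^{-g\cdot\tilde z/2}\big[n\dv(u^2\nabla u)+(2-n)u|\nabla u|^2\big].
\]
For fixed $\vp\in C_c^\infty(\operatorname{int}Q)$, the integral $\int\vp e^{-g\cdot\tilde z_t/2}u_t$ thus varies by at most $CM\sqrt\cE$ on $I$. By Poincar\'e's inequality,
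\begin{equation}\label{const}
 \Big\|\bar u_t\int\vp\,e^{-g\cdot\tilde z_t/2}-\int\vp\,u_s\Big\|_{L^2(I)}\le CM\sqrt\cE .
\end{equation}
By (F1) we can choose $0\le\psi\in C_c^\infty(\operatorname{int}Q)$ such that $1,g_1,\dots,g_N$ are linearly independent on $\{\psi>0\}$. For $\xi\in\R^N$ with $|\xi|\le1$ let
\[
 Z(\xi):=\int\psi e^{-g\cdot\xi/2},\qquad \Gamma_\psi(\xi):=Z(\xi)^{-1}\int\psi g\,e^{-g\cdot\xi/2}=-2\nabla\log Z(\xi).
\]
The Hessian of $\log Z$ is a non-degenerate covariance matrix. Hence $|\Gamma_\psi(\xi)-\Gamma_\psi(\xi')|\ge c|\xi-\xi'|$.

Put $b_0:=\int\psi u_s$ and $b:=\int\psi gu_s$. Using \eqref{const} with $\vp=\psi$ and with $\vp=\psi g_k$, we get
\[
 \|b_0\Gamma_\psi(\tilde z)-b\|_{L^2(I)}\le CM\sqrt\cE .
\]
For every function $G$ we have $\min_b\int_I|G-b|^2=\frac1{2h}\int_I\int_I|G_t-G_{t'}|^2$. So \eqref{active} yields $b_0^2h^4\le CM^2\cE$. By \eqref{const} with $\vp=\psi$,
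\[
 \int_I\bar u^2\le C(hb_0^2+M^2\cE)\le CM^2h^{-3}\cE .
\]
Another application of Poincar\'e's inequality finishes the proof.
\end{proof}

\begin{proposition}\label{prop:growth}
Almost surely, for every $X_0$ with $T^*=\infty$ there are $\delta>0$ and times $t_j<T^*$ such that
\begin{equation}\label{poly}
 M_j:=\|v_{t_j}\|_\infty\to\infty,\qquad M_j\ge(1+t_j)^\delta .
\end{equation}
\end{proposition}
\begin{proof}
For $T\in\N$ let $T_1:=T+\lceil T^{4/H}\rceil$, $M:=T^{\alpha/5}$ and $h:=1/\lceil M\rceil$. Partition $[T,T_1]$ into intervals of length $h$. Fix $0\le\psi\in C_c^\infty((0,1)^d)$ with $\int\psi=1$ and $e_0:=\int\psi g\ne0$. Given $x_0\in\mathbb Q^d$, let $E_T'$ be the part of $E_T$ on which \eqref{active} holds for all these intervals and
\begin{equation}\label{far}
 \sup_{t\in[T,T_1]}e_0\cdot(z_t-z_T)\ge T^3 .
\end{equation}
By scaling, the probability of \eqref{far} tends to one. The minimum in \eqref{active} has the law of $h^{1+2H}\sum_i\lambda_i\xi_i^2$, with independent standard normal variables $\xi_i$ and infinitely many fixed $\lambda_i>0$. Hence \eqref{active} fails on a given interval with probability $O(h^k)$ for every $k$. It follows that $\P(E'_T)\to1$. So, almost surely, for each $x_0\in\mathbb Q^d$ infinitely many $E_T'$ occur.

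Take $x_0\in\mathbb Q^d$ with $X_0(x_0)>0$, and a large $T$ for which $E_T'$ occurs. It suffices to show that $v$ exceeds $M$ before time $T_1$. Suppose that it does not. Let $\ell:=T^\alpha/2$ and
\[
 \phi:=\big(1-|\cdot-x_0|^2/\ell^2\big)_+^3*\mathbf 1_{[0,1]^d}.
\]
By (F1), $\int\phi g=0$. The function $(1-|y|^2)^3_+$ is subharmonic for $|y|\ge\rho:=\sqrt{d/(d+4)}$. If $U$ is the union of the cells that meet $B_{\rho\ell+\sqrt d}(x_0)$, we thus have
\[
 \phi\ge c\mathbf 1_U,\qquad \D\phi\ge-C\ell^{-2}\mathbf 1_U .
\]
By Proposition \ref{prop:cover} and Lemma \ref{lem:pos}, $v>0$ on $[T,T_1]\times B_{T^\alpha}(x_0)$. The constant in Lemma \ref{lem:poincare} is at most $CT^\alpha$. Hence \eqref{entropy} gives
\[
 (cT^{-\alpha}-CT^{-2\alpha})\int_T^{T_1}\!\!\int_Uv\le\Big[\int\phi\log v\Big]_T^{T_1}\le C\ell^d(\log M+2T).
\]
Therefore $\int_T^{T_1}\int_Uv\le T^2$. Now apply \eqref{entropy} to an integer translate of $\psi$ supported in $U$. For all $t\in[T,T_1]$ we obtain
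\[
 \log M\ge-2T+e_0\cdot(z_t-z_T)-CT^2 .
\]
This contradicts \eqref{far}.
\end{proof}

\begin{lemma}\label{lem:ignite}
Almost surely, the following holds. If \eqref{poly} is satisfied for some $\delta>0$ and times $t_j<T^*$, then there are $\theta\in(0,1]$, points $x_j$, times $s_j\le t_j+o(1)$ and numbers $D_j\to\infty$ such that, for large $j$,
\begin{equation}\label{ignite}
 D_j\ge(1+s_j)^\theta,\qquad v_{s_j}\ge D_j^2\ \text{ on }B_{D_j}(x_j).
\end{equation}
\end{lemma}
\begin{proof}
After decreasing $t_j$, we may assume that $M=M_j=v_{t_j}(x_j)$ is the maximum of $v$ over $[0,t_j]\times\R^d$. Since $T^*>0$, the $t_j$ stay away from zero. Let $h:=M^{-1/2}$. By \eqref{modulus} and \eqref{poly}, $|z_t-z_{t_j}|\le M^{-H/3}$ for $|t-t_j|\le h$ and large $j$.

The function $M^{-1}v(t_j+t/M,x)$ is the pressure of a solution driven by $z_{t_j+t/M}$. Proposition \ref{prop:known}(iv) thus gives an $r>0$, independent of $j$, with $v_{t_j}\ge M/2$ on $B_r(x_j)$. Let $L:=M^c$ with a small $c>0$. Then Lemma \ref{lem:pos}(ii) applies on $[t_j,t_j+h]$ with $x=y=x_j$, because
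\[
 \tau_{x_j}(t_j+h)\ge h/2\ge 2r^2M^{-1}(4L/r)^C .
\]
It gives $v_{t_j+h}\ge c_0L^2/(4h)\ge L^2$ on $B_L(x_j)$. Take $s_j:=t_j+h$, $D_j:=L$ and $\theta:=\min\{1,c\delta/2\}$.
\end{proof}

Under \eqref{ignite}, the barrier of any fixed compactly supported profile, centred at $x_j$ and with $D(s_j)=D_j$, lies below $v$ at time $s_j$ for all large $j$.

\section{Speed of propagation}\label{sec:main}

\subsection{Rough signals}

\begin{theorem}[Explosion]\label{thm:rough}
Let $H<\frac12$ and assume (F1), (F2). There is a $c>0$ such that, almost surely, for every $X_0$:
\begin{enumerate}
\item $0<T^*<\infty$.
\item $R_t\ge c\,(T^*-t)^{-H/(1-2H)}$ for all $t<T^*$ close enough to $T^*$.
\item $X_t\equiv+\infty$ for all $t>T^*$. In particular, the Cauchy problem has no non-negative continuous solution beyond $T^*$.
\end{enumerate}
\end{theorem}
\begin{proof}
For constant $\lambda>0$, the solution of $\dot D=\lambda D^{2-2H}$ started from $D_0$ explodes after the time $D_0^{2H-1}/(\lambda(1-2H))$.

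(i) We know that $T^*>0$. If $T^*=\infty$, then Proposition \ref{prop:growth} and Lemma \ref{lem:ignite} give \eqref{ignite}. So $v$ lies above the barrier from Lemma \ref{lem:quad}(i) with $\lambda=\beta$. This barrier explodes, which is a contradiction.

(ii) At a time $t<T^*$, the barrier from Lemma \ref{lem:quad}(ii) lies above $v_t$ if
\[
 D(t)=\max\{K,\ 4\|v_t\|_\infty,\ (2R_t)^{1/H}\},
\]
where $K$ is large and independent of $t$. This barrier cannot explode after $T^*$. Hence $D(t)\ge c(T^*-t)^{-1/(1-2H)}$.

Next take the barrier from Lemma \ref{lem:quad}(iii) with the constant value $D=\max\{K,(2R_t/\rho)^{1/H}\}$, where $K\ge6\|v_0\|_\infty$. It is a supersolution on $[0,t]\times B_{2R_t}$ with values in $[D/6,3D]$, while $v$ vanishes on the lateral boundary. Thus $\|v_t\|_\infty\le3K+CR_t^{1/H}$. The two bounds together give (ii).

(iii) If $v$ were bounded on $[0,T^*)\times\R^d$, Proposition \ref{prop:known}(iii) would bound $R_t$, contrary to (ii). So \eqref{poly} holds, and Lemma \ref{lem:ignite} gives \eqref{ignite} with $\limsup s_j\le T^*$. Let $t>T^*$. Fix $j$ so large that the barrier from Lemma \ref{lem:quad}(i), started at $s_j$ with $\lambda=\beta$, explodes before $t$, and that \eqref{large} holds on $[s_j,t]$ whenever $D\ge D_j$. By decreasing the constant $\lambda$ we can give $D(t)$ any value above $D_j$. Letting $D(t)\to\infty$ shows $v_t\equiv+\infty$.
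\end{proof}

The exponent in (ii) is the self-similar exponent of \eqref{eff}. We do not prove a matching upper bound.

\subsection{Brownian signals}

\begin{theorem}[Exponential propagation]\label{thm:BM}
Let $H=\frac12$ and assume (F1), (F2), so that $\gamma=\frac{n}{2(nd+2)}\sum_k\|f_k\|^2_{L^2(\T^d)}$. Almost surely, for every $X_0$ we have $T^*=\infty$, and there is a $\Xi\in(0,\infty)$ such that, as $t\to\infty$,
\[
 e^{-\gamma t}r_t\to\Xi,\qquad e^{-\gamma t}R_t\to\Xi,\qquad e^{-2\gamma t}v_t(e^{\gamma t}y)\to\tfrac\gamma2\big(\Xi^2-|y|^2\big)_+
\]
uniformly in $y\in\R^d$.
\end{theorem}
\begin{proof}
By Corollary \ref{cor:exist}, $T^*=\infty$. Let $w_t(y):=e^{-2\gamma t}v_t(e^{\gamma t}y)$ and $U_\xi(y):=(\xi-\frac\gamma2|y|^2)_+$. Define
\[
 \xi_-:=\sup\{\xi:\ w_t\ge U_\xi\text{ for all large }t\},\quad \xi_+:=\inf\{\xi:\ w_t\le U_\xi\text{ for all large }t\}.
\]
All claims follow once we show $0<\xi_-=\xi_+<\infty$.

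\emph{Step 1: Two-sided bounds.} By Lemma \ref{lem:quad}(iv), the barriers of $U_1$ with $\lambda=2\gamma\pm D^{-\nu}$ are a supersolution and a subsolution. Along them $(D^\nu\pm\frac1{2\gamma})e^{-2\gamma\nu t}$ is constant, so that
\[
 \lim_{t\to\infty}D(t)e^{-2\gamma t}=\big(1+O(D(s)^{-\nu})\big)D(s)e^{-2\gamma s}.
\]
Starting the supersolution at time zero gives $\xi_+<\infty$. Proposition \ref{prop:growth} and Lemma \ref{lem:ignite} allow us to start the subsolution, and so $\xi_->0$. Restarting these barriers at late times shows in addition:
\begin{itemize}
\item[$(*)$] If $w_t\ge U_\xi$ for arbitrarily large $t$, then $\xi_-\ge\xi$. If $w_t\le U_\xi$ for arbitrarily large $t$, then $\xi_+\le\xi$.
\end{itemize}

\emph{Step 2: Equicontinuity near the origin.} For $j\in\N$ let $D:=e^{2\gamma j}$. For $t\in[j-1,j]$ put
\begin{gather*}
 W(t,y):=D^{-1}v_t(\sqrt Dy),\qquad b(t,y):=\sqrt D\,(\nabla_x\chi)(t,\sqrt Dy,D),\\
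 \psi(t,y):=\log W(t,y)-\chi(t,\sqrt Dy,D).
\end{gather*}
By Step 1, $W$ is bounded above and away from zero on $[j-1,j]\times B_\rho$ for some $\rho\le1$, uniformly for large $j$. Moreover $\psi-\log W\to0$ uniformly. By \eqref{log} and \eqref{chieq},
\[
 \partial_t\psi=n\dv\big(W\nabla\psi+(W-1)b\big)+W|\nabla\psi+b|^2 .
\]
The field $b$ is centred Gaussian with variance bounded uniformly in $j$. By Fatou's lemma, it is almost surely bounded in $L^{d+3}([j-1,j]\times B_1)$ along a subsequence.

Bounded weak solutions of uniformly parabolic equations in divergence form with quadratic growth in the gradient satisfy an interior H\"older estimate. It holds if the inhomogeneous parts of the flux and of the source are bounded in $L^{2s}$ and $L^s$ respectively, for some $s>\frac{d+2}2$ \cite[Chapter V, Theorem 1.1]{LSU68}. Hence the functions $w_j$ are equicontinuous at the origin along the subsequence.

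\emph{Step 3: Closing the gap.} Suppose that $\xi_-<\xi_+$, and compare $w_j(0)$ with $\frac12(\xi_-+\xi_+)$. By Step 2 there are small $r,\eta>0$ such that, for infinitely many $j$, either
\[
 w_j\ge U_{\xi_-}+\eta\ \text{ on }B_r\qquad\text{or}\qquad w_j\le U_{\xi_+}-\eta\ \text{ on }B_r .
\]
Consider the first case. Let $F_0:=\xi_--\frac\gamma2|y|^2$ and $B:=\{F_0\ge0\}$. The linearization of $\cN_{2\gamma}$ at $F_0$ is $\partial_t-\mathcal A$, where
\[
 \mathcal A\vp:=nF_0\D\vp-\gamma y\cdot\nabla\vp=nF_0^{1-1/n}\dv\big(F_0^{1/n}\nabla\vp\big)
\]
is the classical linearization at the Barenblatt profile. It preserves the polynomials of degree at most $k$, for each $k$. On them it is symmetric and non-positive in $L^2(B,F_0^{1/n-1}dy)$, and its kernel consists of the constants.

Choose a polynomial $\vp_0$ that is negative on $B\setminus B_r$ and has positive mean for this weight. Then $e^{t\mathcal A}\vp_0$ converges to this mean. For large $S$ and small $\delta>0$, the function $\vp:=e^{t\mathcal A}\vp_0-\delta t$ therefore satisfies
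\[
 (\partial_t-\mathcal A)\vp=-\delta,\qquad \vp(0)\le-3\delta\ \text{ on }\cK\setminus B_r,\qquad \vp(S)\ge3\delta\ \text{ on }\cK,
\]
where $\cK$ is a ball slightly larger than $B$.

Fix a small $\ve>0$, and let $F(t):=F_0+\ve\vp(t-j)$ and $D:=e^{2\gamma t}$ on $[j,j+S]$. Then $F<0$ on $\partial\cK$ and $\cN_{2\gamma}[F]=-\ve\delta+O(\ve^2)\le-\ve\delta/2$. So the barrier of $(F,2\gamma)$ is a subsolution for large $j$. At time $j$ it lies below the solution. On $B_r$ this follows from the margin $\eta$, and outside $B_r$ from $w_j\ge U_{\xi_--\ve\delta}$. We conclude that $w_{j+S}\ge U_{\xi_-+\ve\delta}$ for infinitely many $j$, which contradicts $(*)$.

In the second case the same argument applies with $F_0:=\xi_+-\frac\gamma2|y|^2$ and the supersolution given by $F_0-\ve\vp$.
\end{proof}

\subsection{Positively correlated signals}

\begin{theorem}[Polynomial propagation]\label{thm:smooth}
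Let $H>\frac12$ and assume (F1), (F2). Let $F_*$ and $r_*$ be as in Lemma \ref{lem:profile}, and put $\bar D_t:=((2H-1)t)^{1/(2H-1)}$. Almost surely, for every $X_0$ we have $T^*=\infty$ and, as $t\to\infty$,
\[
 \bar D_t^{-H}r_t\to r_*,\qquad \bar D_t^{-H}R_t\to r_*,\qquad \bar D_t^{-1}v_t(\bar D_t^Hy)\to F_*(y)
\]
uniformly in $y\in\R^d$.
\end{theorem}
\begin{proof}
For small $\eta>0$, the profile $F_\eta:=F_*-\eta$ is smooth on the closed ball $\{F_*\ge\eta\}$, and its gradient does not vanish on the boundary. On this ball
\[
 \cN_1[F_\eta]=-\eta+n\eta\D F_*+\kappa\big(F_*^{2-2H}-F_\eta^{2-2H}\big).
\]
This tends to zero uniformly as $\eta\to0$, because $F_*\D F_*\to0$ at $\partial B_{r_*}$. Moreover $F_\eta-Hy\cdot\nabla F_\eta\ge c>0$ there, with $c$ independent of $\eta$. For each $\ve\in(0,1)$ and all small $\eta$, we thus have
\[
 \pm\cN_{1\pm\ve}[F_\eta]\ge c\ve/2 .
\]
The barrier of $(F_\eta,1+\ve)$, started at time zero with $D(0)$ large, lies above $v$. By Proposition \ref{prop:growth} and Lemma \ref{lem:ignite}, the barrier of $(F_\eta,1-\ve)$, started at some time $s_j$, lies below $v$. Along these barriers $\Psi\to0$ and $D(t)/\bar D_t\to(1\pm\ve)^{1/(2H-1)}$. The fixed centre $x_j$ disappears under the rescaling. We let $t\to\infty$, then $\eta\to0$, and finally $\ve\to0$.
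\end{proof}

\begin{remark}[Coefficients with common zeros]\label{rmk:F2}
Condition (F2) enters the three theorems only through Proposition \ref{prop:growth}. Assume only (F1), as in the case $N=1$, $f_1=\cos2\pi x_1$, and fix a ball $B$. Then the theorems hold for all $X_0$ with $X_0\ge K$ on $B$, for an almost surely finite $K$. Indeed, the last part of the proof of Lemma \ref{lem:ignite}, applied at time zero, allows us to start the subsolution from Lemma \ref{lem:quad}(i). This gives \eqref{poly} or $T^*<\infty$.

The scaling $X_t\mapsto AX_{A^nt}$ with $A^{nH}=1/\sigma$ turns the coefficients $\sigma f$ into $f$, in law. So for any fixed $X_0$ and coefficients $\sigma f$, the conclusions hold with probability tending to one as $\sigma\downarrow0$.
\end{remark}

\appendix

\section{Two estimates for fractional Brownian motion}\label{app:fbm}

\begin{proof}[Proof of Lemma \ref{lem:LLN}]
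The covariance of $z^{(1)}_0-z^{(1)}_{-s}$ and $z^{(1)}_r-z^{(1)}_{r-s'}$ is bounded in absolute value by $(ss')^H$, and by $Css'r^{2H-2}$ if $s'\le r/2$. By \eqref{chi}, the covariances of $\nabla_x\chi(0,x,1)$ and $\nabla_x\chi(r,y,1)$ are thus $O((1+r)^{2H-2})$. Wick's formula gives
\[
 |\operatorname{Cov}(\bar q(0,1),\bar q(r,1))|\le C(1+r)^{4H-4}\le Cr^{H-1}.
\]
Let $\Theta:=a^{3H/2}\vartheta$ and $b:=a^{-H/2}$. By scaling and stationarity, $\Theta(t,a)$ has the law of $\int_0^\infty be^{-br}(\bar q(-r,1)-\kappa)dr$. Hence $\E\Theta^2\le Cb^{1-H}=Ca^{-4\nu_0}$.

Since $\Theta$ belongs to the second Wiener chaos, $\E|\Theta|^k\le C_ka^{-2k\nu_0}$ for all $k$. By the Borel--Cantelli lemma, $|\Theta(t,a)|\le K(1+|t|)^\delta a^{-\nu_0}$ on the grid $a\in\N$, $t\in a^{-2}\Z$. The field $\Theta$ has order $0$, and $\partial_t\Theta$ has order at most $1$ by \eqref{thetaeq}. Passing to the nearest grid point therefore changes $\Theta$ by at most $K(1+|t|)^\delta a^{\delta-1}$.
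\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rise}]
Let $j$ range over the integers with $2^j\in[T^{1/4},T^{1/2}]$, and let $J\ge\frac15\log_2T$ be their number. Put $G_j:=2^{-jH}e\cdot(z_{s+2^j}-z_s)$.

For deterministic $s$ this is a Gaussian vector with $|\E G_iG_j|\le C2^{-|i-j|\min\{H,1-H\}}$. Its covariance matrix thus has bounded norm, and $\E e^{c|G|^2}\le2^{J}$ for some $c>0$. Hence $\P(|G|^2>CJ)\le T^{-2}$ for large $C$. Summing over the possible values of the stopping time $s$ gives $\P(|G|^2>CJ)\le2/T$.

Write $z_t=c_H\int\big((t-r)_+^{H-1/2}-(-r)_+^{H-1/2}\big)dW_r$ and define
\[
 N_j:=c_H2^{-jH}\int_{s+2^{j-1}}^{s+2^j}(s+2^j-r)^{H-1/2}\,e\cdot dW_r,\qquad P_j:=G_j-N_j .
\]
The $N_j$ are independent centred Gaussian variables with a fixed positive variance. Moreover $N_j$ is independent of $\cF_{s+2^{j-1}}$, while $P_j$ is measurable with respect to it. Outside an event of probability $3/T$ we have $|P|^2\le C'J$. In that case at least $J/2$ indices satisfy $|P_j|\le\sqrt{2C'}$.

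At each such index, the conditional probability of $G_j\ge1$ given $\cF_{s+2^{j-1}}$ is at least some $\pi_0>0$. By successive conditioning,
\[
 \P(G_j<1\text{ for all }j)\le(1-\pi_0)^{J/2}+3/T. \qedhere
\]
\end{proof}

\section{The self-similar profile}\label{app:profile}

\begin{proof}[Proof of Lemma \ref{lem:profile}]
The substitution $F\mapsto bF(\cdot/\sqrt b)$ with $b=\kappa^{1/(2H-1)}$ reduces the claim to $\kappa=1$. For $A\in(0,1]$ let $F$ be the smooth radial solution of $\cN_1[F]=0$ with $F(0)=A$, on the maximal interval on which it exists and is positive. It depends continuously on $A$, and $F\equiv1$ for $A=1$. With $w:=-F'$ and $G:=Hr-w$, the equation reads
\begin{equation}\label{ode}
 nF\Big(w'+\frac{d-1}rw\Big)=-wG+F^{2-2H}-F .
\end{equation}
For $A<1$ this shows that $w>0$ for all $r>0$, since $w'$ would be positive at a first zero. An equivalent form is
\begin{equation}\label{flux}
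 n\big(r^{d-1}F^{1/n}G\big)'=r^{d-1}F^{1/n}\big(1+ndH-F^{1-2H}\big).
\end{equation}

Let $\mathcal S_1$ be the set of $A\in(0,1)$ for which $G<0$ somewhere. The last factor in \eqref{flux} is decreasing in $r$. So $G$ stays negative once it is negative, and $\mathcal S_1$ contains all small $A$.

Let $\mathcal S_2$ be the set of $A\in(0,1)$ for which, at some $r$,
\[
 w<Hr/2\qquad\text{and}\qquad F^{2-2H}<H^2r^2/4 .
\]
These inequalities persist, since \eqref{ode} then gives $w'<0$ whenever $w=Hr/2$. By continuous dependence, $\mathcal S_2$ contains all $A$ close to $1$.

The two sets are open, disjoint and non-empty. Hence some $A\in(0,1)$ belongs to neither. For this $A$ we have $0<w\le Hr$, and $w\ge Hr/2$ whenever $F^{2-2H}<H^2r^2/4$. So $F$ reaches zero at a finite radius $r_*$. Near $r_*$ we have $w\ge Hr/2$ and $F\le C(r_*-r)$, and \eqref{ode} gives
\[
 nFG'=wG+o(1).
\]
If $\limsup_{r\uparrow r_*}G>0$, it follows that $G'\ge c/(r_*-r)$ near $r_*$. This is impossible because $G$ is bounded. Thus $G\to0$, and \eqref{ode} yields $F\D F\to0$. We let $F_*$ be this function, extended by zero.
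\end{proof}

\begin{thebibliography}{99}

\bibitem{BR12} V.~Barbu and M.~R\"ockner. Localization of solutions to stochastic porous media equations: finite speed of propagation. {\em Electron. J. Probab.}, 17, 2012.

\bibitem{CKP01} F.~Campillo, M.~Kleptsyna, and A.~Piatnitski. Homogenization of random parabolic operator with large potential. {\em Stochastic Process. Appl.}, 93:57--85, 2001.

\bibitem{dPV90} A.~de~Pablo and J.~L. V\'azquez. The balance between strong reaction and slow diffusion. {\em Comm. Partial Differential Equations}, 15:159--183, 1990.

\bibitem{DB83} E.~DiBenedetto. Continuity of weak solutions to a general porous medium equation. {\em Indiana Univ. Math. J.}, 32:83--118, 1983.

\bibitem{E89} L.~C. Evans. The perturbed test function method for viscosity solutions of nonlinear PDE. {\em Proc. Roy. Soc. Edinburgh Sect. A}, 111:359--375, 1989.

\bibitem{ERSS13} S.~N. Evans, P.~L. Ralph, S.~J. Schreiber, and A.~Sen. Stochastic population growth in spatially heterogeneous environments. {\em J. Math. Biol.}, 66:423--476, 2013.

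\bibitem{FG15} J.~Fischer and G.~Gr\"un. Finite speed of propagation and waiting times for the stochastic porous medium equation: a unifying approach. {\em SIAM J. Math. Anal.}, 47:825--854, 2015.

\bibitem{G13} B.~Gess. Finite speed of propagation for stochastic porous media equations. {\em SIAM J. Math. Anal.}, 45:2734--2766, 2013. arXiv:1210.2415.

\bibitem{G14} B.~Gess. Random attractors for stochastic porous media equations perturbed by space-time linear multiplicative noise. {\em Ann. Probab.}, 42:818--864, 2014.

\bibitem{GSU26} G.~Gr\"un, M.~Sauerbrey, and J.~Utley. Finite speed of propagation and waiting time phenomena for stochastic porous media equations with nonlinear conservative noise. arXiv:2608.30548, 2026.

\bibitem{K22} G.~Katriel. Dispersal-induced growth in a time-periodic environment. arXiv:2104.01589, 2021.

\bibitem{LSU68} O.~A. Lady\v{z}enskaja, V.~A. Solonnikov, and N.~N. Ural'ceva. {\em Linear and quasilinear equations of parabolic type}. Transl. Math. Monographs 23. American Mathematical Society, 1968.

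\bibitem{L07} S.~V. Lototsky. A random change of variables and applications to the stochastic porous medium equation with multiplicative time noise. arXiv:0707.3155, 2007.

\bibitem{LW26} G.~Lv and J.~Wei. Support of stochastic porous medium equations on bounded domains. arXiv:2611.11222, 2026.

\bibitem{MVN68} B.~B. Mandelbrot and J.~W. Van~Ness. Fractional Brownian motions, fractional noises and applications. {\em SIAM Rev.}, 10:422--437, 1968.

\bibitem{PP03} E.~Pardoux and A.~Piatnitski. Homogenization of a nonlinear random parabolic partial differential equation. {\em Stochastic Process. Appl.}, 104:1--27, 2003.

\bibitem{SGKM95} A.~A. Samarskii, V.~A. Galaktionov, S.~P. Kurdyumov, and A.~P. Mikhailov. {\em Blow-up in quasilinear parabolic equations}. De Gruyter, Berlin, 1995.

\bibitem{SU26} M.~Sauerbrey and J.~Utley. Parabolic-hyperbolic splitting in support propagation for stochastic porous media equations. arXiv:2609.11468, 2026.

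\bibitem{V07} J.~L. V\'azquez. {\em The porous medium equation}. Oxford University Press, 2007.

\end{thebibliography}

\end{document}
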